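\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{{\rm Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sk}{\mathcal{S}_k}
\newcommand{\Ybar}{\bar{Y}}
\newcommand{\est}{\hat{\theta}}
\newcommand{\ora}{\tilde{\theta}}

\begin{document}
\parindent=0pt
\parskip=5pt

\begin{center}
{\Large \bf Debiased machine learning for combining a nonprobability sample with a probability sample of arbitrary design}

\vspace{.2cm}
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

The finite population mean of an outcome can be estimated from a nonprobability sample with the help of covariates recorded in a probability sample.
Seaman, Nyberg, Copas and Presanis showed that a cross-fitted double robust (DR) estimator with machine-learning nuisance estimates is asymptotically equivalent to the oracle estimator, which uses the true nuisance functions.
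Their result needs a symmetric design with few distinct cluster sampling probabilities.
We give a finite-sample bound on the difference between the two estimators that holds for every design, and show that for every design it is sharp up to a constant depending only on the number of folds.
Only the outcome regression has to be cross-fitted.
We then find the necessary and sufficient condition on the design for asymptotic equivalence, and verify it for Sampford, conditional Poisson, Pareto and randomised systematic sampling with any number of distinct probabilities, and for one cluster per stratum.
The results extend to ratio and targeted estimators and to confidence intervals.
We also show that a Donsker condition can replace cross-fitting, which answers a question of Seaman et al., and that no estimator which relies only on the accuracy of the nuisance estimates can relax the product-rate condition.

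\vspace{.1cm}
{\bf Keywords}: cross-fitting; data integration; Donsker class; double robust; systematic sampling; unequal probability sampling.

\section{Introduction}

Nonprobability samples, such as volunteer web panels, are cheap, but their members usually differ from the population of interest.
Suppose an outcome $Y$ is recorded only in a nonprobability sample (Sample B).
Its finite population mean $\Ybar$ can still be estimated if covariates $X$ that explain selection are recorded both there and in a probability sample (Sample A).
One can weight Sample B by the inverse of an estimated selection probability, impute $Y$ in Sample A from an outcome regression fitted to Sample B, or combine the two.
The combination is the double robust (DR) estimator of Chen, Li and Wu (2020) (henceforth, CLW), who used parametric models for the two nuisance functions.
Yang, Kim and Song (2020) added variable selection.

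With independent data, DR estimators tolerate machine-learning nuisance estimates, provided that these are cross-fitted and the product of their errors is small (Chernozhukov et al., 2018).
In a complex survey the inclusion indicators are dependent, so splitting the sample does not give independent folds.
Seaman, Nyberg, Copas and Presanis (2025) (henceforth, SNCP) overcame this for one class of designs.
They assume that $M$ clusters, a fixed fraction of all clusters, are drawn by a symmetric design whose inclusion probabilities take a small number of values.
They balance the folds on the sample and, in general, discard some sampled clusters when estimating the selection probability; for conditional Poisson sampling they show that discarding is unnecessary.
They prove that the DR estimator is then within $o_p(M^{-1/2})$ of the oracle estimator.
For designs with many distinct probabilities they suggest an approximation without proof.
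They leave open the case of few clusters per stratum, and ask whether a Donsker condition could replace cross-fitting.

Several recent papers treat related problems.
Dai et al.\ (2026) estimate the selection probability with a neural network and obtain a nonparametric rate of convergence for the DR estimator.
An et al.\ (2026), building on Lu et al.\ (2025), study model-assisted estimation from one probability sample.
Among designs with symmetric support, they show that uniformly chosen folds are independent given the fold sample sizes exactly when the design, given its size, is exponential.
Karim (2026) studies cross-fitted group comparisons when one cluster is drawn independently from each stratum.
In these last three papers the outcome regression is learned from the randomised sample or experiment itself, and the theory rests on independence or conditional independence between folds.

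We build on SNCP and show that, in their problem, the dependence between folds of Sample A need not be controlled at all.
The Sample A weights multiply only the outcome regression, which is learned from Sample B.
The estimated selection probability does depend on Sample A, but it multiplies only Sample B residuals.
Conditioning on one of two independent samples is a familiar device (Kim and Rao, 2012), and so is conditioning on weights that do not involve the outcomes (Athey, Imbens and Wager, 2018; Hirshberg and Wager, 2021).
Used together, they give a bound that is sharp for every design.

Section~\ref{s:dgm} states the assumptions and Section~\ref{s:main} gives the main bound.
Section~\ref{s:design} determines which designs are admissible.
Section~\ref{s:sncp} relates our folds and rate condition to those of SNCP.
Section~\ref{s:other} covers ratio estimators, targeted maximum likelihood estimators (TMLEs) and confidence intervals.
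Section~\ref{s:donsker} dispenses with cross-fitting, and Section~\ref{s:lower} gives a lower bound for all estimators.
A discussion follows, and the proofs are in the appendices.

\section{Assumed data-generating mechanism}
\label{s:dgm}

The population has $n$ individuals.
Let $\F$ denote their covariates $X_1,\ldots,X_n$ and everything else on the sampling frame.
Unless stated otherwise, probabilities are conditional on $\F$.
Let $R^A$ and $R^B$ be the vectors of inclusion indicators for the two samples.
We assume that $R^A$, $R^B$ and $(Y_1,\ldots,Y_n)$ are mutually independent, and the following.
\begin{itemize}
\item $R^A$ has an arbitrary distribution with $\pi^A_i=P(R^A_i=1)>0$.
\item The $R^B_i$ are independent, with $P(R^B_i=1)=\pi^B_i=\pi^B_0(X_i)>0$.
\item $Y_i=m_0(X_i)+e_i$ with $E(e_i)=0$. The largest eigenvalue of the covariance matrix of the outcomes is $\sigma^2<\infty$.
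\end{itemize}
The target is $\Ybar=n^{-1}\sum_iY_i$.
Write $W^A_i=R^A_i/\pi^A_i$ and $W^B_i=R^B_i/\pi^B_i$.
For $g\in\mathbb{R}^n$ and $S\in\{A,B\}$, define
\[
\|g\|^2=\frac1n\sum_ig_i^2,\qquad
\|g\|_S^2=\frac1n\sum_iW^S_ig_i^2,\qquad
H_S(g)=\frac1n\sum_i(W^S_i-1)g_i .
\]
The two sampling mechanisms enter our bounds only through
\[
\delta=\sup_{\|g\|\le1}E|H_A(g)|\qquad\mbox{and}\qquad \nu=n\min_i\pi^B_i .
\]
Thus $\delta$ is the worst-case error of the Horvitz--Thompson (HT) estimator of a mean, and $\nu$ is a lower bound on the expected size of Sample B.

Asymptotic statements refer to a sequence of populations with $\sigma=O(1)$ and to a sequence $M\to\infty$ that sets the required precision.
Typically $M$ is the number of sampled clusters.
Both sampling fractions may tend to zero.
For a random $B\ge0$, $Z=O_p(B)$ means that $\limsup P(|Z|>tB)\to0$ as $t\to\infty$.

Some results concern a \emph{two-stage design}.
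Here the population has $J$ clusters, and cluster $j$ has size $N_j$, inclusion indicator $R^C_j$ and inclusion probability $\pi^C_j$.
Each selected cluster is subsampled by its own design, independently of the first stage and of the other clusters, with conditional inclusion probabilities $\pi^{A|C}_i$.
Let $N^*_j$ be the largest possible value of $\sum_{i\in j}R^A_i/\pi^{A|C}_i$, and note that $N^*_j\ge N_j$.

Other results use the \emph{superpopulation model} of SNCP.
In it, the clusters $(N_j,X_{j1},\ldots,X_{jN_j})$ are independent and identically distributed with $E(N_1)<\infty$, and $M\le J$.
The function $\pi^B_0$ is fixed, and outcomes are drawn independently from a fixed distribution of $Y$ given $X$ with bounded variance.
Probabilities in this model also average over $\F$.
We write $E_Xh=E\{\sum_{i\le N_1}h(X_{1i})\}/E(N_1)$, with $h$ held fixed, and $P_X$ for the corresponding distribution.

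\section{DR estimator and a bound for every design}
\label{s:main}

Partition the population into a fixed number $K$ of folds $\mathcal{S}_1,\ldots,\mathcal{S}_K$, independently of $(R^A,R^B,Y)$.
The folds may consist of individuals or of clusters.
Only sampled individuals need a fold label, but someone who is in both samples must have the same label in both.

For $i\in\Sk$ let $\hat m_i=\hat m_k(X_i)$, where $\hat m_k$ is any function of $\F$, the folds and $\{(R^B_l,R^B_lY_l):l\notin\Sk\}$.
Let $\hat\pi_i\in(0,1]$ be any function of $\F$, the folds, $R^A$ and $R^B$.
Both may use independent auxiliary randomisation.
As in SNCP, the estimate $\hat\pi_i$ of $\pi^B_i$ does not use the outcomes.
However, it need not be cross-fitted, and it may use all of Sample A.
The DR estimator and its oracle version are
\[
\est_1=\frac1n\sum_i\left\{W^A_i\hat m_i+\frac{R^B_i}{\hat\pi_i}(Y_i-\hat m_i)\right\},\qquad
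\ora_1=\frac1n\sum_i\left\{W^A_im_0(X_i)+W^B_ie_i\right\}.
\]
Put $u_i=\pi^B_i/\hat\pi_i-1$ and $v_i=\hat m_i-m_0(X_i)$.
Since $R^B_i/\hat\pi_i=W^B_i(1+u_i)$,
\begin{equation}
\est_1-\ora_1=H_A(v)-H_B(v)+T_e-T_v,
\label{e:exp}
\end{equation}
where $T_e=n^{-1}\sum_iW^B_iu_ie_i$ and $T_v=n^{-1}\sum_iW^B_iu_iv_i$.
We measure the nuisance errors by $a=\|u\|_B$ and $b=\|v\|$, and define
\[
r=(a+\delta+\nu^{-1/2})(b+\nu^{-1/2}).
\]

\begin{theorem}\label{t:main}
For every design the following hold.

(a) If $E(a^2)\le\alpha^2$ and $E(b^2)\le\beta^2$, then
\begin{equation}
E|\est_1-\ora_1|\le(\alpha+\delta)\beta+\frac{\sigma\alpha+\sqrt K\beta}{\sqrt\nu}.
\label{e:bound}
\end{equation}

(b) $\est_1-\ora_1=O_p(r)$.

(c) Suppose that the $X_i$ are distinct, the $\pi^B_i$ are equal and at most $1/2$, $\nu\ge1$, and the $e_i$ are independent and equal to $\pm\sigma$.
For all $\alpha,\beta\ge0$ there are non-random nuisance estimates satisfying the assumptions of (a) for which the left side of (\ref{e:bound}) is at least $1/(24\sqrt K)$ times the right side.
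\end{theorem}

The design error $\delta$ thus acts in the same way as the error in the selection probability: it matters only through its product with the error in the outcome regression.

\section{Which designs are admissible}
\label{s:design}

Fix $c_\pi,c_m>0$ with $c_\pi+c_m=1$.
The following is the rate condition of SNCP, written in our norms.

{\it Condition C: $a^2=o_p(M^{-c_\pi})$ and $b^2=o_p(M^{-c_m})$.}

Under Condition C, $r=o_p(M^{-1/2})$ whenever $M=O(\nu)$ and $\delta=O(M^{-c_\pi/2})$.
The next theorem gives the exact requirement on the design.

\begin{theorem}\label{t:iff}
Suppose that $M=O(\nu)$ and the $X_i$ are distinct. The following are equivalent.

(i) $\est_1-\ora_1=o_p(M^{-1/2})$ for all nuisance estimates that satisfy Condition C.

(ii) $H_A(g)=O_p(M^{-c_\pi/2})$ for every non-random sequence of vectors $g$ with $\|g\|\le1$.

The implication from (ii) to (i) does not need distinct $X_i$.
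\end{theorem}

For example, when both nuisance estimates converge faster than $M^{-1/4}$, the HT estimator need only converge at rate $M^{-1/4}$.
Statement (ii) can fail.
If every second individual is taken from a fixed list with a random start, then $|H_A(g)|=1$ for $g_i=(-1)^i$.
It holds, however, for the usual cluster designs.
Let $\gamma$ be the smallest number such that $\Var(\sum_jt_jR^C_j)\le\gamma\sum_j\pi^C_jt_j^2$ for all $t\in\mathbb{R}^J$.

\begin{proposition}\label{p:design}
For a two-stage design with arbitrary sampling within clusters,
\begin{equation}
\delta^2\le(\gamma+1)\max_j\frac{N^*_j}{n\pi^C_j}.
\label{e:delta}
\end{equation}
If no two of the $R^C_j$ are positively correlated, then $\gamma\le2$.
For systematic sampling of a fixed number of clusters from a uniformly permuted list,
\begin{equation}
\Var\Big(\sum_jt_jR^C_j\Big)\le34\,\max_j\pi^C_j\,\sum_jt_j^2,
\label{e:sys}
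\end{equation}
and so $\gamma\le34\max_j\pi^C_j/\min_j\pi^C_j$.
If strata are sampled independently, $\gamma$ is the largest of its values in the strata.
\end{proposition}

Simple random, conditional Poisson, Sampford and Pareto sampling are negatively associated (Joag-Dev and Proschan, 1983; Br\"and\'en and Jonasson, 2012).
This means that increasing functions of disjoint sets of indicators have non-positive covariance, so $\gamma\le2$.
The same bound holds when one cluster is drawn independently from each stratum.
Hartley and Rao (1962) gave an asymptotic approximation to the variance under randomised systematic sampling; we have not seen a finite-sample bound like (\ref{e:sys}).

If $\pi^C_j=MN_j/n$ and $N^*_j\le CN_j$, then (\ref{e:delta}) gives $\delta^2\le C(\gamma+1)/M$.
This does not depend on the number of strata or of distinct probabilities.
For the three-stage Sampford design in the simulation study of SNCP, it gives $\delta^2\le9/M$.

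\section{Balanced folds and superpopulation rates}
\label{s:sncp}

The folds and the norms of SNCP differ from ours.
We now show that theirs can also be used.
They divide the clusters into $L$ groups determined by $\F$.
Within each group, they split the sampled clusters evenly at random among the folds, and likewise the unsampled clusters.
Call these \emph{balanced folds}.
Let group $l$ have $J^{(l)}$ clusters, of which $M^{(l)}$ are sampled.

\begin{proposition}\label{p:folds}
Consider a two-stage design with balanced folds, and suppose that one of the following holds.

(i) The $R^C_j$ are negatively associated.

(ii) Samples of clusters with the same $(M^{(1)},\ldots,M^{(L)})$ are equally likely, and $\sum_l\Var(M^{(l)})/J^{(l)}=O(L)$.

Then Theorem~\ref{t:main}(b) and Theorem~\ref{t:other} below hold with $\delta$ replaced by $\delta'$, where
\[
\delta'^2=L\log(J+1)\,\max_j\frac{N^*_j}{n(\pi^C_j)^2}.
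\]
\end{proposition}

Suppose that the $N^*_j$ are bounded, the $\pi^C_j$ are bounded away from zero, $M\le J$ and $M=O(\nu)$.
Then Condition C gives oracle equivalence provided that $L\log J=O(M^{c_m})$.
Case (ii) is the setting of SNCP.
Case (i) justifies their proposal for many distinct probabilities under Sampford, conditional Poisson and Pareto sampling.
In neither case is it necessary to discard clusters.

The rate condition of SNCP concerns the functions $u_k=\pi^B_0/\hat\pi_k-1$ and $v_k=\hat m_k-m_0$, where $\hat\pi_k$ is the estimate used in fold $k$.

{\it Condition C1: $E_Xu_k^2=o_p(M^{-c_\pi})$ and $E_Xv_k^2=o_p(M^{-c_m})$ for each $k$.}

\begin{proposition}\label{p:norm}
Assume the superpopulation model and a two-stage design.
Suppose that the first stage and the folds depend on $\F$ only through a discrete characteristic $Z_j$ of each cluster.
Suppose that the number of values $z$ with $t\le P(Z_1=z)\le2t$ is bounded uniformly in $t>0$.
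Let the folds consist of clusters, and let $\hat\pi_k$ and $\hat m_k$ use only the data observed outside fold $k$.
Then Condition C1 implies Condition C, and also $\|u\|^2=o_p(M^{-c_\pi})$.
\end{proposition}

The assumption on $Z_j$ holds for any variable with finitely many values, and for Poisson or negative binomial size measures.
Propositions~\ref{p:folds}(ii) and~\ref{p:norm} together recover the result of SNCP, with explicit regularity conditions.

Some assumption of this kind is needed.
Appendix~\ref{a:norm} gives a Sampford design with a continuous size measure under which Condition C1 holds, both nuisance estimates are cross-fitted, and yet $\est_1-\ora_1$ is of order $M^{-1/3}$.
The result of SNCP therefore does not extend word for word to all designs.
This is why Theorem~\ref{t:main} measures errors on the finite population.

\section{Ratio estimators, TMLE and confidence intervals}
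\label{s:other}

Let $\hat n^A=\sum_iW^A_i$ and $\hat n^B=\sum_iR^B_i/\hat\pi_i$.
The ratio estimator of SNCP is $\est_2=(n/\hat n^A)\est_1$, with oracle version $\ora_2=(n/\hat n^A)\ora_1$.
The second estimator of CLW is
\[
\est_{\rm CLW2}=\frac1{\hat n^A}\sum_iW^A_i\hat m_i+\frac1{\hat n^B}\sum_i\frac{R^B_i}{\hat\pi_i}(Y_i-\hat m_i).
\]
For the TMLEs of SNCP, let $\psi$ be the identity or the inverse logit function.
For $i\in\Sk$ put $\hat m^*_i=\psi\{\psi^{-1}(\hat m_i)+\hat\epsilon_k/\hat\pi_i\}$, where $\hat\epsilon_k$ solves $\sum_{i\in\Sk}R^B_i(Y_i-\hat m^*_i)/\hat\pi_i=0$.
Then $\est_{\rm TMLE1}=n^{-1}\sum_iW^A_i\hat m^*_i$ and $\est_{\rm TMLE2}=(n/\hat n^A)\est_{\rm TMLE1}$.
These two also evaluate $\hat\pi$ on Sample A, so they involve $a'=\|u\|_A$.

\begin{theorem}\label{t:other}
Suppose that $a$, $b$, $\delta$ and $\nu^{-1}$ tend to zero in probability.

(a) $\est_2-\ora_2$ and $\est_{\rm CLW2}-\ora_2$ are $O_p(r)$.

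(b) Suppose also that $a'=o_p(1)$, that $\max_i\pi^B_i/\min_i\pi^B_i=O(1)$, and that each $|\Sk|/n$ is bounded away from zero.
For the logistic version, suppose that $0<\hat m_i<1$ and that $m_0$ is bounded away from $0$ and $1$.
Then $\est_{\rm TMLE1}-\ora_1$ and $\est_{\rm TMLE2}-\ora_2$ are $O_p\{r+a'(b+\nu^{-1/2})\}$.
\end{theorem}

In particular, when $r=o_p(M^{-1/2})$ the estimators $\est_2$ and $\est_{\rm CLW2}$ are asymptotically equivalent.
SNCP obtained this approximately, for a population much larger than Sample B.

For confidence intervals, let $\bar m_0=n^{-1}\sum_im_0(X_i)$, and let $(\est,g^0_i,\hat g_i)$ be either $(\est_1,m_0(X_i),\hat m_i)$ or $(\est_2,m_0(X_i)-\bar m_0,\hat m_i-\est_2)$.
Put
\[
V_A=\Var\{H_A(g^0)\},\qquad V_B=n^{-2}\sum_i(1/\pi^B_i-1)\Var(Y_i).
\]
Let $\hat V_A(g)$ be a design-based estimator of $\Var\{H_A(g)\}$.
We require it to be a non-negative quadratic form in the Sample A values of $g$, with coefficients that depend only on $\F$ and $R^A$.
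Define
\[
\hat V=\hat V_A(\hat g)+\frac1{n^2}\sum_iR^B_i\frac{1-\hat\pi_i}{\hat\pi_i^2}(Y_i-\hat m_i)^2 .
\]

\begin{corollary}\label{c:ci}
Suppose that the $e_i$ are independent with bounded fourth moments, $M=O(\nu)$, $a+b+\delta=o_p(1)$ and $r=o_p(M^{-1/2})$.
Suppose that $M(V_A+V_B)$ is bounded away from zero and infinity, that $H_A(g^0)/V_A^{1/2}$ is asymptotically $N(0,1)$, and that $\sup_{\|g\|\le1}E\hat V_A(g)=O(M^{-1})$.
If $\hat V_A(g^0)=V_A+o_p(M^{-1})$, then $(\est-\Ybar)/\hat V^{1/2}$ is asymptotically $N(0,1)$.
If only $\hat V_A(g^0)\ge V_A-o_p(M^{-1})$, then Wald intervals have asymptotically at least their nominal coverage.
\end{corollary}

The assumptions on $H_A(g^0)$ and $\hat V_A(g^0)$ are those needed for ordinary HT inference about one fixed variable.
The last statement allows conservative variance estimators, such as those used with one cluster per stratum.

\section{Omitting cross-fitting}
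\label{s:donsker}

Now let a single function $\hat m$ be fitted to all of Sample B, and a single function $\hat\pi$ to all the data other than the outcomes.
Let $Q$ be a probability distribution, absolutely continuous with respect to $P_X$, such that for some constant $C$ and all measurable sets $\mathcal{A}$,
\begin{equation}
E\Big\{N_1^3\sum_{i\le N_1}I(X_{1i}\in\mathcal{A})\Big\}\le C\,Q(\mathcal{A}).
\label{e:Q}
\end{equation}
If cluster sizes are bounded, we can take $Q=P_X$.
If $E(N_1^4)<\infty$, we can normalise the left side of (\ref{e:Q}).

\begin{theorem}\label{t:donsker}
Assume the superpopulation model, with $m_0$ bounded and $\pi^B_0$ bounded away from zero.
Suppose that, with probability tending to one, $1/\hat\pi$ and $\hat m$ lie in a fixed, uniformly bounded, pointwise measurable $Q$-Donsker class, and that they satisfy Condition C1.
Then $\est_1-\ora_1=o_p(M^{-1/2})$ for every design with $\delta^2=O_p(M^{-\max(c_\pi,1/2)})$.
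\end{theorem}

So the answer to the question of SNCP is yes.
The design may depend on $\F$ in any way, and no uniform limit theorem is needed for Sample A.

\section{The product rate cannot be relaxed}
\label{s:lower}

We finally ask whether a different estimator could manage with less accurate nuisance estimates.
We use the structure-agnostic formulation of Balakrishnan, Kennedy and Wasserman (2023), in which only the accuracy of given pilot estimates is known.
For independent data, they and Jin and Syrgkanis (2024) show that the product rate is optimal up to constants.
The same mixture idea, which goes back to Robins et al.\ (2009), here gives a finite-sample bound with an asymptotically exact constant.

Take distinct $X_i$, pilot values $\hat\pi_i\in(0,1/2]$ and $\hat m_i\in[1/4,3/4]$, and numbers $0<\alpha\le1/2$ and $0<\beta\le1/4$.
Let $\mathcal{P}$ be the set of models with independent binary outcomes, $\max_i|u_i|\le\alpha$ and $\max_i|v_i|\le\beta$.
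An estimator $T$ is any function of $\F$, $R^A$ and $(R^B_i,R^B_iY_i)_{i\le n}$.

\begin{theorem}\label{t:lower}
(a) For every design, including a census,
\[
\frac{\alpha\beta}{1+\alpha}\le\inf_T\sup_{\mathcal{P}}|E(T-\Ybar)|\le\sup_{\mathcal{P}}|E(\est_1-\Ybar)|\le\alpha\beta .
\]
(b) Suppose that $\alpha,\beta\to0$, $\delta=O(M^{-1/2})$ and $M=O(n\min_i\hat\pi_i)$.
There is an estimator with $T-\ora_1=o_p(M^{-1/2})$ uniformly over $\mathcal{P}$ if and only if $\alpha\beta=o(M^{-1/2})$.
\end{theorem}

\section{Discussion}

The practical recommendation is simple.
Choose the folds without reference to Sample A, cross-fit the outcome regression, and estimate the selection probability from all the covariate data.
The design then matters only through the behaviour of the HT estimator.

The results have limits.
The outcome regression must not use Sample A, apart from the targeting step.
This excludes regressions weighted by $1/\hat\pi$, as well as the single-sample problems of An et al.\ (2026) and Karim (2026).
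We assume rates for the nuisance estimates and do not derive them for particular learners.
For continuous size measures, we have obtained oracle equivalence from Condition C1, as opposed to Condition C, only in the Donsker case.
Theorem~\ref{t:lower} concerns bias, and we make no claim that the oracle estimator has minimum variance.
Nor does that theorem rule out gains from further structure in the nuisance functions (Gu et al., 2026).
We have not studied finite-sample performance by simulation.

\section*{References}
{\small\parskip=2pt

An, Z., Dagdoug, M., Haziza, D. and Till\'e, Y. (2026). Agnostic model-assisted estimation with machine learning for survey data. arXiv:2609.10904.

Athey, S., Imbens, G.W. and Wager, S. (2018). Approximate residual balancing: debiased inference of average treatment effects in high dimensions. \emph{J. R. Stat. Soc. B} 80, 597--623.

Balakrishnan, S., Kennedy, E.H. and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116.

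Br\"and\'en, P. and Jonasson, J. (2012). Negative dependence in sampling. \emph{Scand. J. Stat.} 39, 830--838.

Chen, Y., Li, P. and Wu, C. (2020). Doubly robust inference with nonprobability survey samples. \emph{J. Am. Stat. Assoc.} 115, 2011--2021.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21, C1--C68.

Dai, Y., Luo, S., Lou, W., Wang, Z. and Lu, X. (2026). Deep neural networks for doubly robust estimation with nonprobability survey samples. arXiv:2605.28762.

Gu, Y., Yin, Q., Cai, T. and Fan, J. (2026). Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.

Hartley, H.O. and Rao, J.N.K. (1962). Sampling with unequal probabilities and without replacement. \emph{Ann. Math. Stat.} 33, 350--374.

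Hirshberg, D.A. and Wager, S. (2021). Augmented minimax linear estimation. \emph{Ann. Stat.} 49, 3206--3227.

Jin, J. and Syrgkanis, V. (2024). Structure-agnostic optimality of doubly robust learning for treatment effect estimation. arXiv:2402.14264.

Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. \emph{Ann. Stat.} 11, 286--295.

Karim, M.E. (2026). Cross-fitting for adjusted group comparisons in surveys with one sampled cluster per stratum. arXiv:2612.16125.

Kim, J.K. and Rao, J.N.K. (2012). Combining data from two independent surveys: a model-assisted approach. \emph{Biometrika} 99, 85--100.

Lu, X., Shi, L., Liu, H. and Ding, P. (2025). Conditional cross-fitting for unbiased machine-learning-assisted covariate adjustment in randomized experiments. arXiv:2508.15664.

Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. \emph{Electron. J. Stat.} 3, 1305--1321.

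Seaman, S.R., Nyberg, T., Copas, A. and Presanis, A.M. (2025). Debiased machine learning for combining probability and nonprobability survey data. arXiv:2508.08948.

van der Vaart, A.W. and Wellner, J.A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

von Neumann, J. (1928). Ein System algebraisch unabh\"angiger Zahlen. \emph{Math. Ann.} 99, 134--141.

Yang, S., Kim, J.K. and Song, R. (2020). Doubly robust inference when combining probability and non-probability samples with high dimensional data. \emph{J. R. Stat. Soc. B} 82, 445--465.

}

\newpage
\begin{center}{\Large\bf Supplementary Materials}\end{center}
\renewcommand\thesection{A\arabic{section}}
\renewcommand\theequation{A\arabic{equation}}
\setcounter{section}{0}
\setcounter{equation}{0}

\section{Proof of the bound for every design}
\label{a:main}

\subsection{Upper bounds}

Condition on the folds and the auxiliary randomisation.
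The vector $v$ is a function of $(R^B,Y)$, which is independent of $R^A$. Hence
\begin{equation}
E\{|H_A(v)|\mid R^B,Y\}\le\delta b.
\label{e:A}
\end{equation}
Let $g$ be any vector determined by $(R^A,R^B)$.
It is independent of $e$, and $W^B_i\le n/\nu$, so
\begin{equation}
E\Big\{\Big(\frac1n\sum_iW^B_ig_ie_i\Big)^2\;\Big|\;R^A,R^B\Big\}\le\frac{\sigma^2}{n^2}\sum_i(W^B_ig_i)^2\le\frac{\sigma^2\|g\|_B^2}{\nu}.
\label{e:e}
\end{equation}
Taking $g=u$ bounds the conditional second moment of $T_e$ by $\sigma^2a^2/\nu$.

Let $v^{(k)}$ equal $v$ on $\Sk$ and zero elsewhere.
Let $\mathcal{T}_k$ consist of $R^A$, $Y$ and $\{R^B_i:i\notin\Sk\}$.
Given $\mathcal{T}_k$, the vector $v^{(k)}$ is fixed, and the $W^B_i$ with $i\in\Sk$ are independent with mean one and variance at most $n/\nu$. Thus
\begin{equation}
E\{H_B(v^{(k)})^2\mid\mathcal{T}_k\}\le\|v^{(k)}\|^2/\nu,\qquad
E(\|v^{(k)}\|_B^2\mid\mathcal{T}_k)=\|v^{(k)}\|^2 .
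\label{e:B}
\end{equation}
We have $\sum_k\|v^{(k)}\|^2=b^2$ and $\sum_k\|v^{(k)}\|\le\sqrt Kb$.
Therefore $E|H_B(v)|\le\beta\sqrt{K/\nu}$ and $E\|v\|_B^2\le\beta^2$.
By the Cauchy--Schwarz inequality, $|T_v|\le a\|v\|_B$, and so $E|T_v|\le\alpha\beta$.
Adding the four bounds in (\ref{e:exp}) proves Theorem~\ref{t:main}(a).

Applying Markov's inequality conditionally to (\ref{e:A})--(\ref{e:B}) gives
\begin{equation}
H_A(v)=O_p(\delta b),\quad H_B(v)=O_p(b\nu^{-1/2}),\quad T_e=O_p(a\nu^{-1/2}),\quad\|v\|_B=O_p(b).
\label{e:Op}
\end{equation}
The last of these gives $T_v=O_p(ab)$. This proves (b).

\subsection{Sharpness}

As the $X_i$ are distinct, every vector is a function of $X$.
If $u_i=\alpha$ and $v_i=\beta$ for all $i$, then $E(\est_1-\ora_1)=-\alpha\beta$.

If $u=0$ and $v=\beta g$ with $\|g\|\le1$, then $\est_1-\ora_1=\beta\{H_A(g)-H_B(g)\}$.
The two terms are independent with mean zero.
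By Jensen's inequality, $E|\est_1-\ora_1|\ge\beta\max\{E|H_A(g)|,E|H_B(g)|\}$.
We can choose $g$ to attain the supremum $\delta$, or choose $g=1$.

If $u_i=\alpha$ and $v=0$, then $\est_1-\ora_1=\alpha n^{-1}\sum_iW^B_ie_i$.

Let $S$ be $H_B(1)$ or $(n\sigma)^{-1}\sum_iW^B_ie_i$.
In both cases $1/(2\nu)\le E(S^2)\le1/\nu$ and $E(S^4)\le3\nu^{-2}+\nu^{-3}\le4\nu^{-2}$.
H\"older's inequality gives $E|S|\ge\{E(S^2)\}^{3/2}/\{E(S^4)\}^{1/2}\ge\nu^{-1/2}/6$.
So each of $\alpha\beta$, $\delta\beta$, $\beta\nu^{-1/2}$ and $\sigma\alpha\nu^{-1/2}$ is attained to within a factor of 6.
The largest is at least a quarter of their sum, which proves (c).

\section{Proof that the design condition is necessary and sufficient}

Under Condition C and $M=O(\nu)$, equations (\ref{e:exp}) and (\ref{e:Op}) give
$\est_1-\ora_1=H_A(v)+o_p(M^{-1/2})$.

Assume (ii), and put $q(t)=\sup_{\|g\|\le1}P\{|H_A(g)|>tM^{-c_\pi/2}\}$.
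For any sequence $t\to\infty$ we have $q(t)\to0$, by applying (ii) to vectors that nearly attain the supremum.
By Condition C there is a sequence $\eta\to0$ with $P(b>\eta^2M^{-c_m/2})\to0$.
As $v$ is independent of $R^A$,
\[
P\{|H_A(v)|>\eta M^{-1/2}\}\le P(b>\eta^2M^{-c_m/2})+q(1/\eta)\to0 .
\]
This proves (i).

Assume (i). Given $g$ and any sequence $\eta\to0$, take $u=0$ and $v=\eta M^{-c_m/2}g$.
Condition C holds, so $\eta M^{c_\pi/2}H_A(g)=o_p(1)$.
Since this is true for every such $\eta$, the sequence $M^{c_\pi/2}H_A(g)$ is bounded in probability.

\section{Proof of the bounds on $\delta$ and $\gamma$}
\label{a:design}

\subsection{Two-stage and negatively correlated designs}

Put $t_j=\sum_{i\in j}g_i/\pi^C_j$, so that $t_j^2\le N_j\sum_{i\in j}g_i^2/(\pi^C_j)^2$. Then
\begin{equation}
nH_A(g)=\sum_j(R^C_j-\pi^C_j)t_j+\sum_j\frac{R^C_j}{\pi^C_j}\Delta_j,\qquad
\Delta_j=\sum_{i\in j}\Big(\frac{R^A_i}{\pi^{A|C}_i}-1\Big)g_i .
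\label{e:two}
\end{equation}
Given $R^C$, the $\Delta_j$ of the sampled clusters are independent with mean zero.
By the Cauchy--Schwarz inequality,
\[
\Big(\sum_{i\in j}R^A_ig_i/\pi^{A|C}_i\Big)^2\le N^*_j\sum_{i\in j}R^A_ig_i^2/\pi^{A|C}_i,
\]
so their variances are at most $N^*_j\sum_{i\in j}g_i^2$.
Hence
\[
\Var\{nH_A(g)\}\le\sum_j\frac{\gamma N_j+N^*_j}{\pi^C_j}\sum_{i\in j}g_i^2,
\]
which gives (\ref{e:delta}).

Suppose no two $R^C_j$ are positively correlated.
For $t\ge0$ the variance of $\sum_jt_jR^C_j$ is at most $\sum_j\pi^C_jt_j^2$.
Splitting a general $t$ into positive and negative parts gives $\gamma\le2$.
The statement about strata holds because their variances add.

\subsection{Randomised systematic sampling}

Write $p_j=\pi^C_j$ and $p=\max_jp_j$, and let the integer $M=\sum_jp_j$ be the sample size.
Let $S_j$ be the sum of the $p_q$ that precede $j$ in the permuted list.
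Cluster $j$ is sampled when a uniform point $U\in\mathbb{R}/\mathbb{Z}$ lies in the arc $[S_j,S_j+p_j)$.
For a non-zero integer $k$, put $z_j=\exp(2\pi{\rm i}kp_j)$.
Given the permutation, $R^C_j$ has mean $p_j$.
Its $k$th Fourier coefficient as a function of $U$ is $\exp(2\pi{\rm i}kS_j)(z_j-1)/(2\pi{\rm i}k)$.
By Parseval's identity,
\begin{equation}
\Var\Big(\sum_jt_jR^C_j\Big)\le p\sum_jt_j^2+\sum_{k\ne0}B_k,\qquad
B_k=\sum_{j\ne l}\frac{|t_jt_l||z_j-1||z_l-1||\phi_{jl}|}{4\pi^2k^2},
\label{e:pars}
\end{equation}
where $\phi_{jl}=E\exp\{2\pi{\rm i}k(S_j-S_l-p_l)\}$.
As $B_{-k}=B_k$, we take $k>0$.

Since $M$ is an integer, $S_j-S_l-p_l$ equals, modulo one, the sum of the $p_q$ lying strictly between $l$ and $j$ in the cyclic order.
Generate this order by placing independent uniform points on a circle of unit length.
The length $x$ of the arc from $l$ to $j$ is uniform.
Given $x$, each other cluster lies on that arc independently with probability $x$. Therefore
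\[
\phi_{jl}=\int_0^1F(x)\,dx,\qquad F(x)=\prod_{q\ne j,l}(1-x+xz_q).
\]
We shall use the identity $|1-x+xz_q|^2=1-x(1-x)|z_q-1|^2$, which shows in particular that $|F|\le1$.

\emph{Frequencies $k>1/(4p)$.}
Let $s=\sum_q|z_q-1|^2$. If $s=0$, then $B_k=0$. Otherwise
\[
|F(x)|\le\exp\{-x(1-x)(s-8)/2\}\le3\exp\{-x(1-x)s/2\},
\]
and so $|\phi_{jl}|\le6\int_0^{1/2}\exp(-xs/4)\,dx\le24/s$.
Since $(\sum_j|t_j||z_j-1|)^2\le s\sum_jt_j^2$, we obtain $B_k\le6(\pi k)^{-2}\sum_jt_j^2$.
Also $\sum_{k>1/(4p)}k^{-2}\le8p$.
These frequencies and their negatives therefore contribute at most $10p\sum_jt_j^2$.

\emph{Frequencies $1\le k\le1/(4p)$.}
Now $p\le1/4$ and $0<2\pi kp_q\le\pi/2$, so $1/2\le|1-x+xz_q|^2\le1$.
Let $G=F'/F=\sum_{q\ne j,l}(z_q-1)/(1-x+xz_q)$.
The imaginary part of its $q$th term is $\sin(2\pi kp_q)/|1-x+xz_q|^2\ge4kp_q$. Hence
\[
|G|\ge4k(M-2p)\ge2kM,\qquad |G'|\le2\sum_q|z_q-1|^2\le8\pi^2k^2pM,
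\]
and so $|(1/G)'|\le2\pi^2p/M$.
Because $\prod_qz_q=1$, we have $F(1)=\bar z_j\bar z_l$, and thus $|F(1)-1|\le4\pi kp$.
Using $F=F'/G$ and $F(0)=1$, integration by parts gives
\[
\phi_{jl}=\frac{F(1)-1}{G(1)}+\Big\{\frac1{G(1)}-\frac1{G(0)}\Big\}-\int_0^1F\,(1/G)'\,dx .
\]
So $|\phi_{jl}|\le(2\pi+4\pi^2)p/M\le46p/M$.
Also $(\sum_j|t_j||z_j-1|)^2\le4\pi^2k^2M\sum_jp_jt_j^2$, which yields $B_k\le46p^2\sum_jt_j^2$.
Counting negatives, there are at most $1/(2p)$ such frequencies, and they contribute at most $23p\sum_jt_j^2$.

Substituting both contributions into (\ref{e:pars}) proves (\ref{e:sys}).

\section{Proof that balanced folds can be used}

Balanced folds and $R^A$ are jointly independent of $(R^B,Y)$, so (\ref{e:e}) and (\ref{e:B}) still hold.
The proofs of Theorems~\ref{t:main}(b) and~\ref{t:other} use $\delta$ only through the bound $E|H_A(g)|\le\delta$.
There $\|g\|\le1$, and $g$ is a function of the folds, $R^B$, $Y$ and the auxiliary randomisation; an example is $g=v/b$.
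It is thus enough to prove that $E|H_A(g)|=O(\delta')$ uniformly over such $g$.

Use (\ref{e:two}), and write $\kappa=\max_jN^*_j/(\pi^C_j)^2$ and $|t|^2=\sum_jt_j^2\le n\kappa$.
Given $R^C$ and $g$, the second sum in (\ref{e:two}) has mean zero and variance at most $n\kappa$.

For the first sum, put $\tilde\pi_j=\pi^C_j$ in case (i).
In case (ii), put $\tilde\pi_j=M^{(l)}/J^{(l)}$ for $j$ in group $l$.
Then $E\sum_j(\tilde\pi_j-\pi^C_j)^2=O(L)$, so $E|\sum_j(\tilde\pi_j-\pi^C_j)t_j|=O\{(Ln\kappa)^{1/2}\}$.
It remains to bound $Z=|\sum_j(R^C_j-\tilde\pi_j)t_j|/|t|$, taken as zero if $t=0$.

Consider a reference distribution $P^*$ under which the fold labels of the clusters are independent, uniform, and independent of everything else.
Under $P^*$, the vector $t$ is independent of $R^C$.
The $R^C_j$ are negatively associated with means $\tilde\pi_j$.
In case (ii) this holds given the $M^{(l)}$, because the design is then stratified simple random sampling.
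Negative association gives $E\prod_jf_j(R^C_j)\le\prod_jEf_j(R^C_j)$ for positive functions that are all increasing or all decreasing.
So Hoeffding's inequality applies to the positive and negative parts of $t$ separately, and $P^*(Z>x)\le4\exp(-x^2)$.

A set of $c$ clusters has at least $K^c/(c+1)^K$ even splits, because there are at most $(c+1)^K$ vectors of fold sizes and even sizes maximise the multinomial coefficient.
Given $R^C$, the actual folds are uniform over the even splits of $2L$ such sets.
The actual distribution therefore has density at most $(J+1)^{2LK}$ with respect to $P^*$. Hence
\[
P(Z>x)\le4(J+1)^{2LK}\exp(-x^2),
\]
and $E(Z^2)\le1+\log4+2LK\log(J+1)$.
Dividing the three bounds by $n$ completes the proof.

\section{Relation between Conditions C and C1}
\label{a:norm}

\subsection{Proof of Proposition~\ref{p:norm}}

Let $p_z=P(Z_1=z)$, let $J_z$ be the number of clusters with $Z_j=z$, and put $\Lambda=\sup_zJ_z/(Jp_z)$.
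Let $C_0$ bound the number of $p_z$ in any interval $[t,2t]$.
Summing over dyadic intervals gives $\sum_{p_z<t}p_z\le2C_0t$ and $\sum_{p_z\ge t}p_z^{-1}\le2C_0/t$.
Apply Markov's inequality to the values with $Jp_z<\eta$ and Chebyshev's inequality to the rest. This gives
\[
P(\Lambda>1+x)\le2C_0\eta+2C_0/(\eta x^2),
\]
and taking $\eta=1/x$ shows that $\Lambda=O_p(1)$.

Now condition on all the $Z_j$, on $R^C$, the folds and the auxiliary randomisation, and on all variables of clusters outside fold $k$.
This fixes $u_k$ and $v_k$.
A cluster in fold $k$ has the distribution of a cluster given its value of $Z_j$, and each $W^B_i$ in it has mean one given the covariates.
So the conditional expectation of $\sum_{i\in\Sk}W^B_iu_k(X_i)^2$ is at most
\[
\sum_zJ_z\,E\Big\{\sum_{i\le N_1}u_k(X_{1i})^2\;\Big|\;Z_1=z\Big\}\le\Lambda J\,E(N_1)\,E_Xu_k^2,
\]
where $u_k$ is held fixed.
The same argument applies without the factor $W^B_i$, and to $v_k$.
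Markov's inequality and $n/J\to E(N_1)$ finish the proof.

\subsection{A counterexample for continuous size measures}

Von Neumann (1928) constructed a positive increasing function on $(0,\infty)$ whose values at distinct points are algebraically independent.
Let $h$ be its restriction to $[1,2]$.
Take clusters of size one, $X$ uniform on $[1,2]$, and $\pi^B_0=1/2$.
Use Sampford sampling with $\pi^C_j=Mh(X_j)/\sum_lh(X_l)$, where $M/J$ tends to a small positive constant.

Any Sample A record outside fold $k$ reveals $\sum_lh(X_l)$.
By algebraic independence, this sum determines the set $\{X_1,\ldots,X_J\}$.
It does so measurably, because an injective Borel map has a Borel inverse.
Let $\hat\pi_k$ equal $1/4$ on this set and $1/2$ elsewhere, and let $\hat m_k=m_0+M^{-1/3}$.
Then $E_Xu_k^2=0$ and $E_Xv_k^2=M^{-2/3}$, so Condition C1 holds with $c_\pi=c_m=1/2$.
But $u_i=1$ and $v_i=M^{-1/3}$ for every individual.
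Since $\delta=O(M^{-1/2})$, equation (\ref{e:exp}) gives $\est_1-\ora_1=-M^{-1/3}\{1+o_p(1)\}$.

\section{Proofs for the other estimators and for confidence intervals}

\subsection{Ratio estimators}

We have $\hat n^A/n=\|1\|_A^2=1+O_p(\delta)$ and $\|1\|_B^2=1+O_p(\nu^{-1/2})$.
The first gives $\est_2-\ora_2=(n/\hat n^A)(\est_1-\ora_1)=O_p(r)$.
The second gives $\hat n^B/n=n^{-1}\sum_iW^B_i(1+u_i)=1+O_p(a+\nu^{-1/2})$ and $\|1+u\|_B=O_p(1)$.
By (\ref{e:e}), (\ref{e:Op}) and the Cauchy--Schwarz inequality,
\begin{equation}
\frac1n\sum_iW^B_i(1+u_i)(e_i-v_i)=O_p(b+\nu^{-1/2}),
\label{e:res}
\end{equation}
and the same holds for the sum over one fold.
The difference $\est_{\rm CLW2}-\est_2$ is the left side of (\ref{e:res}) multiplied by $n/\hat n^B-n/\hat n^A=O_p(a+\delta+\nu^{-1/2})$.
So it is $O_p(r)$.

\subsection{TMLE}

Fix $k$. In this subsection sums are over $i\in\Sk$.
Put $w_i=\min_l\pi^B_l/\pi^B_i$, which lies in $[c,1]$ for some $c>0$, and put $\eta_i=\psi^{-1}(\hat m_i)$.
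After rescaling $\epsilon$, the updated prediction is $\mu_i(\epsilon)=\psi\{\eta_i+\epsilon w_i(1+u_i)\}$.
We compare $\mu_i'$ with $D_i(\epsilon)=w_i\psi'(\eta_i+\epsilon w_i)$, which involves neither Sample A nor the $R^B_i$ in fold $k$.
Set $D_i=0$ outside the fold.
Since $0<\psi'\le1$ and $|\psi''|\le1$, for $|\epsilon|\le1$ we have $|D_i|\le1$, $|D_i'|\le1$ and
\begin{equation}
|\mu_i'-D_i|\le2|u_i|,\qquad|(1+u_i)\mu_i'-D_i|\le3|u_i|+u_i^2 .
\label{e:D}
\end{equation}
For $S\in\{A,B\}$,
\[
\sup_{|\epsilon|\le1}|H_S\{D(\epsilon)\}|\le|H_S\{D(0)\}|+\int_{-1}^1|H_S\{D'(\epsilon)\}|\,d\epsilon .
\]
As in Appendix~\ref{a:main}, the expectation of the right side is at most $3\delta$ for $S=A$ and $3\nu^{-1/2}$ for $S=B$.
Write $\bar D=n^{-1}\sum D_i$. By (\ref{e:D}), uniformly in $|\epsilon|\le1$,
\begin{equation}
\frac1n\sum W^A_i\mu_i'=\bar D+O_p(a'+\delta),\qquad
\frac1n\sum W^B_i(1+u_i)\mu_i'=\bar D+O_p(a+\nu^{-1/2}).
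\label{e:unif}
\end{equation}

With probability tending to one, $\bar D$ is bounded away from zero on $[-1,1]$.
This is immediate in the linear case.
In the logistic case $|(\log\psi')'|\le1$, and so
\[
D_i\ge c\,\hat m_i(1-\hat m_i)/3\ge c\,[m_0(X_i)\{1-m_0(X_i)\}-|v_i|]/3 .
\]

The score $n^{-1}\sum W^B_i(1+u_i)\{Y_i-\mu_i(\epsilon)\}$ is decreasing in $\epsilon$.
By (\ref{e:res}) it is $O_p(b+\nu^{-1/2})$ at zero, and by (\ref{e:unif}) its slope on $[-1,1]$ is bounded away from zero.
So, with probability tending to one, it has a unique root, and this root satisfies $\hat\epsilon_k=O_p(b+\nu^{-1/2})$.

Because the score vanishes at $\hat\epsilon_k$, fold $k$ contributes
\[
\int_0^{\hat\epsilon_k}\frac1n\sum\{W^A_i-W^B_i(1+u_i)\}\mu_i'(\epsilon)\,d\epsilon
\]
to $\est_{\rm TMLE1}-\est_1$.
By (\ref{e:unif}) this is $O_p\{(a+a'+\delta+\nu^{-1/2})(b+\nu^{-1/2})\}$.
Theorem~\ref{t:main}(b) gives the claim for $\est_{\rm TMLE1}$.
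Multiplying by $n/\hat n^A$ gives the claim for $\est_{\rm TMLE2}$.

\subsection{Confidence intervals}

With $\bar e=n^{-1}\sum_ie_i$, we have $\ora_1-\Ybar=H_A(m_0)+H_B(e)$ and
\[
\ora_2-\Ybar=(n/\hat n^A)\{H_A(m_0-\bar m_0)+H_B(e)-\bar eH_A(1)\}.
\]
Here $\bar eH_A(1)=O_p(n^{-1/2}\delta)=o_p(M^{-1/2})$.
So in both cases $\est-\Ybar=H_A(g^0)+H_B(e)+o_p(M^{-1/2})$.
The two leading terms are independent.
The second is a sum of independent centred terms, with total variance $V_B$ and with fourth moments that sum to $O(\nu^{-3})=o(M^{-2})$.
Apply Lyapunov's theorem along subsequences on which $MV_A$ and $MV_B$ converge.
This shows that $(\est-\Ybar)/(V_A+V_B)^{1/2}$ is asymptotically $N(0,1)$.

The function $\hat V_A^{1/2}$ is a seminorm.
As $v$ is independent of $R^A$, we have $\hat V_A(v)=O_p(b^2/M)$.
Also $\hat V_A(1)=O_p(1/M)$ and $\est_2-\bar m_0=o_p(1)$.
Hence $\hat V_A(\hat g)^{1/2}=\hat V_A(g^0)^{1/2}+o_p(M^{-1/2})$.

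The second term of $\hat V$ is $\sum_ix_i^2$, where $x_i=n^{-1}W^B_i(1-\hat\pi_i)^{1/2}(1+u_i)(e_i-v_i)$.
Let $x^0_i=n^{-1}W^B_i(1-\pi^B_i)^{1/2}e_i$.
Then $\sum_i(x^0_i)^2$ has mean $V_B$ and variance $O(\nu^{-3})$.
Since $|\hat\pi_i-\pi^B_i|\le|u_i|$,
\[
|x_i-x^0_i|\le n^{-1}W^B_i\{(|u_i|+|u_i|^{1/2})|e_i|+|v_i|+|u_iv_i|\}.
\]
The three terms on the right have sums of squares that are, respectively, $O_p\{(a^2+a)/\nu\}$ (by conditioning on $R^A$ and $R^B$), at most $\|v\|_B^2/\nu$, and at most $(n^{-1}\sum_iW^B_i|u_iv_i|)^2\le a^2\|v\|_B^2$.
All three are $o_p(M^{-1})$.
Thus $\sum_ix_i^2=V_B+o_p(M^{-1})$, and both statements of Corollary~\ref{c:ci} follow.

\section{Proof that the Donsker condition suffices}

We use the following facts from van der Vaart and Wellner (1996, Sections 2.3 and 2.10 and Appendix A.1).
Sums and products of uniformly bounded Donsker classes are Donsker.
The expected supremum of a centred empirical process is at most twice that of its version with independent random signs $\zeta_j$.
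Multiplying the terms of the latter by constants in $[-1,1]$ does not increase its expected supremum (the contraction principle).
Finally, let $\mathcal{H}$ be a uniformly bounded $Q$-Donsker class containing zero, let $\mathcal{H}_\eta=\{h\in\mathcal{H}:\int h^2dQ<\eta^2\}$, and let $X_1',X_2',\ldots$ be independent draws from $Q$. Then
\[
\omega(l,\eta)=E\sup_{h\in\mathcal{H}_\eta}\Big|\sum_{j\le l}\zeta_jh(X_j')\Big|
\]
satisfies $\lim_{\eta\to0}\limsup_{l\to\infty}l^{-1/2}\omega(l,\eta)=0$.
In particular, $\omega(l,\eta)\le C_1l^{1/2}$ for all $l$ and all small $\eta$.

\begin{lemma}\label{l:don}
Suppose that $\hat h\in\mathcal{H}$ with probability tending to one and that $E_X\hat h^2=o_p(1)$.
For $\xi_i=1$ and for $\xi_i=W^B_i$,
\[
\sum_{i=1}^n\xi_i\hat h(X_i)=J\,E(N_1)\,E_X\hat h+o_p(J^{1/2}).
\]
\end{lemma}

\begin{proof}
By boundedness and absolute continuity, $\int\hat h^2dQ=o_p(1)$.
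So it is enough to show that the expected supremum over $\mathcal{H}_\eta$ of the centred sum, divided by $J^{1/2}$, vanishes as $J\to\infty$ and then $\eta\to0$.
Introduce one random sign for each cluster, apply the triangle inequality over positions $i$ within clusters, and remove the bounded $\xi$ by contraction.
The expected supremum is then at most a constant times
\begin{equation}
\sum_{i\ge1}E\sup_{h\in\mathcal{H}_\eta}\Big|\sum_{j\le J}\zeta_jI(N_j\ge i)h(X_{ji})\Big| .
\label{e:pos}
\end{equation}
By (\ref{e:Q}), $P(N_j\ge i,X_{ji}\in\cdot)\le Ci^{-3}Q(\cdot)$, and we may take $C$ to be an integer.
Assign the clusters independently and uniformly to $C$ classes.
Within one class the bound becomes $i^{-3}Q(\cdot)$.
The points of that class can therefore be generated by drawing a point from $Q$ with probability $i^{-3}$ for each cluster, and then deleting some of these points.
By contraction, deletion does not increase the expected supremum.

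So the $i$th term of (\ref{e:pos}) is at most $C\,E\omega(L_i,\eta)$, where $L_i\sim{\rm Binomial}(J,i^{-3})$.
Now $J^{-1/2}E\omega(L_i,\eta)\le C_1i^{-3/2}$, which is summable.
For each fixed $i$, its upper limit as $J\to\infty$ is at most $i^{-3/2}\limsup_ll^{-1/2}\omega(l,\eta)$.
Dominated convergence completes the proof.
\end{proof}

Regard $u=\pi^B_0/\hat\pi-1$ and $v=\hat m-m_0$ as functions of $x$.
Lemma~\ref{l:don} applies to $v$, $uv$, $u^2$ and $v^2$.
Since $n/J\to E(N_1)$ and $M\le J$, Condition C1 gives
\[
H_B(v)=o_p(M^{-1/2}),\qquad T_v=O_p(|E_Xuv|)+o_p(M^{-1/2})=o_p(M^{-1/2}),
\]
as well as $a=o_p(1)$ and $b^2=o_p(M^{-\min(c_m,1/2)})$.

The bounds (\ref{e:A}) and (\ref{e:e}) did not use cross-fitting.
As $\nu$ is of order $J$, they give $T_e=o_p(M^{-1/2})$ and $H_A(v)=O_p(\delta b)$.
Finally, $\max(c_\pi,1/2)+\min(c_m,1/2)=1$, so $\delta b=o_p(M^{-1/2})$.
Theorem~\ref{t:donsker} follows from (\ref{e:exp}).

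\section{Proof of the lower bound for all estimators}

With fixed pilot values, $E(\est_1-\Ybar)=-n^{-1}\sum_iu_iv_i$. This gives the upper bound in (a).

For the lower bound, let $\beta'=\beta/(1+\alpha)$, and let $s_1,\ldots,s_n$ be independent random signs.
For $\tau=\pm1$, draw a model from $\mathcal{P}$ by setting
\[
\pi^B_i=\hat\pi_i(1+\alpha s_i),\qquad m_0(X_i)=\hat m_i+\tau\beta'(s_i-\alpha).
\]
Let $E_\tau$ denote expectation under the resulting mixture.
Under it, the pairs $(R^B_i,R^B_iY_i)$ are independent of one another and of $R^A$.
Because $E\{(1+\alpha s_i)(s_i-\alpha)\}=0$, we have $E_\tau(R^B_i)=\hat\pi_i$ and $E_\tau(R^B_iY_i)=\hat\pi_i\hat m_i$.
The observed data therefore have exactly the same distribution for both values of $\tau$.
However, $E_\tau(\Ybar)=n^{-1}\sum_i\hat m_i-\tau\alpha\beta'$.
So $|E_\tau(T-\Ybar)|\ge\alpha\beta'$ for at least one $\tau$, and hence the bias is at least $\alpha\beta'$ in absolute value for at least one model in $\mathcal{P}$.
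This proves (a).

For (b), if $\alpha\beta=o(M^{-1/2})$, then $T=\est_1$ has the required property by Theorem~\ref{t:main}(a).
Conversely, suppose that $T$ has this property.
Under the mixture, $u_iv_i=-\tau\alpha\beta'(1-\alpha s_i)$.
Since $\|1\|_B^2\to1$ in probability, $T_v=-\tau\alpha\beta\{1+o_p(1)\}$.
By Appendix~\ref{a:main}, the other three terms in (\ref{e:exp}) are $o_p(M^{-1/2})$ uniformly over $\mathcal{P}$. Therefore
\[
\est_1-T=\tau\alpha\beta\{1+o_p(1)\}+o_p(M^{-1/2}).
\]
If $M^{1/2}\alpha\beta$ were bounded away from zero along a subsequence, then $\est_1-T$ would have the sign of $\tau$ with probability tending to one.
This is impossible, because its distribution does not depend on $\tau$.

\end{document}
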